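\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
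\newcommand{\ba}{\mathbf{a}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ct}{\chi_{\rm top}}
\newcommand{\Lan}{\Lambda_{\rm an}}

\title{Motivic Poincar\'e series of surface singularities with arbitrary links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{normal surface singularities, divisorial filtration, motivic Poincar\'e series,
natural line bundles, end curve condition, Du Bois singularities}
\subjclass[2020]{Primary 32S05, 32S25, 32S50; Secondary 14J17}

\begin{abstract}
Nagy and N\'emethi introduced an analytic and a topological motivic Poincar\'e series for cusp
singularities, showed that they agree, and computed them. We treat all complex normal surface
singularities: the resolution graph may have any number of cycles and the exceptional curves any
genera. We give a closed formula for the topological series of every graph. Then we determine
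exactly when the analytic series equals the series of the reduced exceptional curve. For arbitrary
line bundles the answer is the Du Bois property. For generic ones it is an extension of Artin's
rationality criterion, and for natural ones an extension of the end curve condition of splice quotients.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The exceptional curves $\{E_v\}_{v\in\cV}$ of a good resolution $\tX$ of a normal surface singularity
$(X,o)$ define a multi-index filtration of the local ring, and hence a multivariable Poincar\'e series.
If the link is a rational homology sphere, the universal abelian covering extends it to a series
$\cP(\bt)$ with one coefficient for each Chern class. One compares $\cP(\bt)$ with the topological series
$\cZ(\bt)=\prod_v(1-x_v)^{\kappa_v-2}$, where $x_v=\bt^{E_v^*}$ and $\kappa_v$ is the valency of $v$.
The two agree for rational singularities \cite{CDG,CDGEq}. In general they agree exactly when $\tX$
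satisfies the end curve condition \cite{NCL}, which characterizes splice quotients \cite{NW}.

Much less is known for other links. Cutkosky, Herzog and Reguera \cite{CHR} proved that the series of the
local ring is rational if $\Pic^0(\tX)$ is semi-abelian, and that it can be irrational otherwise.
Nagy and N\'emethi \cite{NN} proposed to choose one line bundle in each Chern class, and to define
$\cP$ from its sections on $\tX$ and $\cZ$ from its sections on the reduced exceptional curve $E$.
Both series then have motivic versions. For the minimal resolution of a cusp, whose graph is a single cycle of
rational curves, they proved
\begin{equation}\label{eq:NN}
\cP(\bL,\bt)=\cZ(\bL,\bt)=1+\frac{1}{\bL-1}\left(
\frac{\prod_{(u,v)\in\cE}(1-x_u-x_v+\bL x_ux_v)}{\prod_{v}(1-x_v)(1-\bL x_v)}-1\right).
\end{equation}

\subsection{}
In this note we extend both equalities of \eqref{eq:NN}, with no assumption on the link.

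First we compute $\cZ$. In general it depends on the chosen bundles, but for generic ones it is a series
$\cZ_\Gamma$ determined by the graph $\Gamma$ and the genera $g_v$. We prove (Theorem \ref{th:formula}) that
$$
\cZ_\Gamma(\bL,\bt)=\sum_{(v_1,\ldots,v_n)}
\frac{\prod_{v}x_v^{g_v}\cdot\prod_{(u,v)\in\cE}x_{\min(u,v)}}
{(1-\bL x_{v_1})(x_{v_1}-x_{v_2})\cdots(x_{v_{n-1}}-x_{v_n})(1-x_{v_n})}.
$$
The sum runs over all orderings of $\cV$, and $\min(u,v)$ is the endpoint which comes first.
For a cusp, \eqref{eq:NN} is $1+\cZ_\Gamma$; the summand $1$ appears because \cite{NN} uses the trivial
bundle in Chern class zero.

Next we find necessary and sufficient conditions for $\cP=\cZ$, for three ways of choosing the bundles.
\begin{enumerate}
\item The identity holds for \emph{all} choices if and only if $(X,o)$ is Du Bois (Theorem \ref{th:DB}).
\item It holds for \emph{generic} bundles if and only if $\Gamma$ satisfies a numerical condition, which for trees of
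rational curves is Artin's criterion (Theorem \ref{th:gen}). The analytic structure plays no role.
Every graph with reduced fundamental cycle satisfies the condition.
\item We define \emph{natural} line bundles for every link. The identity $\cP(\bt)=\cZ(\bt)$ holds for all
natural choices if and only if $\tX$ satisfies an extended end curve condition.
The motivic identity is equivalent to a stronger condition of the same kind (Theorem \ref{th:nat}).
\end{enumerate}
In (1) and (2) the motivic identity is equivalent to its specialization at $\bL=1$.
Statement (3) contains both the cusp case and N\'emethi's theorem on splice quotients.
It also covers weighted homogeneous singularities with a central curve of any genus.
Finally, suppose that $(X,o)$ is Du Bois or has reduced fundamental cycle. We show that after a small deformation
which preserves $E$ and $\Gamma$, the closed formula computes the series of the local ring and of
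its abelian coverings (Corollary \ref{cor:ring}).

We do not decide which graphs with cycles or positive genera carry an analytic structure satisfying the
extended end curve condition.

\section{Preliminaries regarding line bundles on resolutions}

\subsection{Notations and conventions}
Let $(X,o)$ be a complex normal surface singularity with link $M$, and let $\tX\to X$ be a good resolution.
Thus $E=\sum_{v\in\cV}E_v$ has normal crossings and each $E_v$ is smooth, of genus $g_v$. Two components
may meet in several points. We regard $\tX$ as a germ along $E$. The dual graph $\Gamma$ has $n$ vertices and
edge set $\cE$. For $I\subset\cV$ put $E_I=\sum_{v\in I}E_v$ and $E_I^\circ=E\setminus E_{\cV\setminus I}$.
A \emph{cut} is a smooth curve germ which meets $E$ transversally at a smooth point.

Let $L$ be the lattice of integral cycles and $L'$ its dual, with basis $E_v^*$ given by
$(E_v^*,E_w)=-\delta_{vw}$. All the coefficients of the rational cycle $E_v^*$ are positive. Put
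$\cS'=\sum_v\Z_{\ge0}E_v^*$, $H=L'/L$ and $x_v=\bt^{E_v^*}$. Let $Z_{min}$ be the fundamental cycle,
$K$ the canonical class, and $\chi(l')=-(l',l'+K)/2$.
If $c_1(\cL)=-l'$ and $l'=\sum_va_vE_v^*$, then $\cL$ has degree $a_v$ on $E_v$. For $Z=\sum_vz_vE_v>0$,
Riemann--Roch gives
\begin{equation}\label{eq:RR}
\chi(Z,\cL)=\chi(l'+Z)-\chi(l')=\chi(Z)+\textstyle\sum_va_vz_v .
\end{equation}

The exponential map identifies $\cO_{\tX}(-E)$ with the kernel of $\cO_{\tX}^*\to\cO_E^*$. Hence we have an exact sequence
\begin{equation}\label{eq:W}
0\to W\to\Pic(\tX)\to\Pic(E)\to0,\qquad W:=H^1(\tX,\cO_{\tX}(-E)).
\end{equation}
The singularity is \emph{Du Bois} if $W=0$, that is, if $p_g=h^1(\cO_E)$; cf.\ \cite{St}.
Rational, simple elliptic and cusp singularities have this property.

We will often use the following fact. If a node separates a curve into two parts, then a line bundle on the curve
is determined by its restrictions to the two parts.

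\subsection{Natural line bundles for an arbitrary link}
Call a character $\rho:H_1(E,\Z)\to\C^*$ \emph{admissible} if it is unitary on each $H_1(E_v,\Z)$.
It defines a flat line bundle $F_\rho$ on $\tX$.

\begin{definition}
A line bundle $\cL$ on $\tX$ is \emph{natural} if $\cL^{N}\simeq\cO_{\tX}(l)\otimes F_\rho$ for some
$N>0$, $l\in L$ and admissible $\rho$. A divisor is natural if its line bundle is natural.
\end{definition}

For a rational homology sphere link this is the usual notion.

\begin{lemma}\label{lem:nat}
Restriction to $E$ is an isomorphism from the group of natural line bundles onto $\Pic(E)$.
\end{lemma}

\begin{proof}
The group of admissible characters is an extension of $\prod_vH^1(E_v,U(1))$ by $H^1(\Gamma,\C^*)$, and
$\Pic^0(E)$ is an extension of $\prod_v\Pic^0(E_v)$ by the same group. Since $H^1(E_v,U(1))\simeq\Pic^0(E_v)$,
the map $\rho\mapsto F_\rho|_E$ is an isomorphism onto $\Pic^0(E)$.

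If $\cL$ is natural and trivial on $E$, then $l=0$ and $\rho=1$. So $\cL$ is a torsion element of
the vector space $W$, hence trivial. For surjectivity take any $\cL\in\Pic(\tX)$. By the first paragraph
$\cL^N\simeq\cO_{\tX}(l)\otimes F_\rho\otimes w$ for suitable $N,l,\rho$ and $w\in W$.
Then $\cL\otimes w^{-1/N}$ is natural and has the same restriction as $\cL$.
\end{proof}

\subsection{The two series of a system of line bundles}\label{ss:series}
A section on a reduced curve is \emph{regular} if it vanishes identically on no component.
For $\cL\in\Pic(\tX)$ let $\Lambda(\cL)\subset\bP H^0(E,\cL)$ be the set of classes of regular sections.
This is the space of effective Cartier divisors of $E$ with line bundle $\cL|_E$.
Let $\Lan(\cL)\subset\Lambda(\cL)$ be the closed subset given by the sections which extend to $\tX$.
Both are projectivized complements of subspace arrangements. So their classes in the Grothendieck ring
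lie in the polynomial ring $\Z[\bL]$, where $\bL=[\C]$. For example, inclusion--exclusion gives
\begin{equation}\label{eq:IE}
(\bL-1)\,[\Lambda(\cL)]=\sum_{I\subset\cV}(-1)^{|I|}\,\bL^{h^0(E-E_I,\,\cL(-E_I))}.
\end{equation}

A \emph{system} is a family $\{\cL_{l'}\}_{l'\in\cS'}$ of line bundles with $c_1(\cL_{l'})=-l'$.
Following \cite{NN}, we attach to it the series
$$
\cP(\bL,\bt)=\sum_{l'\in\cS'}[\Lan(\cL_{l'})]\,\bt^{l'},\qquad
\cZ(\bL,\bt)=\sum_{l'\in\cS'}[\Lambda(\cL_{l'})]\,\bt^{l'}.
$$
(For $l'\notin\cS'$ both spaces are empty.) The substitution $\bL=1$ replaces each class by the Euler
characteristic $\ct$, and gives $\cP(\bt)$ and $\cZ(\bt)$.
A nonempty variety has a nonzero class. Therefore $\cP(\bL,\bt)=\cZ(\bL,\bt)$ if and only if
$\Lan(\cL_{l'})=\Lambda(\cL_{l'})$ for all $l'$.

A \emph{covering system} is a system in which $\cL_l=\cO_{\tX}(-l)$ for $l\in L$, and each $\cL_{l'}$ has a
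positive power of the form $\cO_{\tX}(-Nl')$ with $Nl'\in L$. Every splitting $H_1(M,\Z)\to H$ defines an $H$-covering, and its eigensheaves,
twisted by integral cycles, form such a system. The terms of $\cP(\bt)$ with $l'\in L$ then
constitute the Poincar\'e series of $\cO_{X,o}$.

An effective Cartier divisor $\delta$ of $E$ is \emph{liftable} if it is cut out by an effective natural divisor of $\tX$.
Equivalently, $\delta\in\Lan(\cL)$, where $\cL$ is the natural extension of $\cO_E(\delta)$.
A sum of liftable divisors is liftable.

\subsection{Generic line bundles}
For a cycle $Z>0$, we call $\cL$ \emph{$Z$-generic} if each of the numbers $h^0(Z-l,\cL(-l))$, $0\le l<Z$, takes
its least value among the bundles with the same Chern class. We call $\cL$ \emph{generic} if it is $Z$-generic
for every $Z$. In this case $\cL(-l)$ is generic too, for any $l\ge0$.
By semicontinuity, the generic bundles of a given Chern class form the complement of countably many proper
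analytic subsets. Being $E$-generic is a dense Zariski open condition on $\cL|_E$.

For rational homology sphere links the next lemma is due to Nagy and N\'emethi \cite[\S\S4--5]{NNI}.

\begin{lemma}\label{lem:gen}
Let $\cL$ be $Z$-generic, with $c_1(\cL)=-l'$.
\begin{enumerate}
\item[(a)] If $\cL|_Z$ has a section which is nonzero on every $E_v\le Z$, then $h^1(Z,\cL)=0$.
\item[(b)] Put $m=\min_{0\le l\le Z}\chi(l'+l)$. Then $h^0(Z,\cL)=\chi(l'+Z)-m$ and $h^1(Z,\cL)=\chi(l')-m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s$ be such a section. The cokernel of $s:\cO_Z\to\cL|_Z$ has finite support. So the map
$H^1(\cO_{\tX})\to H^1(Z,\cL)$, $\theta\mapsto\theta s$, is onto. By minimality and semicontinuity,
$h^0(Z,\cL\otimes\exp(\tau\theta))$ is constant for small $\tau\in\C$. By Grauert's theorem $s$ extends to this family.
Hence the first order obstruction $\theta s$ is zero.

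(b) For $0\le l\le Z$ we have
$$h^0(Z,\cL)\ge h^0(Z-l,\cL(-l))\ge\chi(l'+Z)-\chi(l'+l).$$
Take a maximal $l$ for which the first inequality is an equality. If $l=Z$, the second one is an equality as well.
If $l<Z$, then by maximality (a) applies to $\cL(-l)$ on $Z-l$, with the same conclusion.
The formula for $h^1$ follows from \eqref{eq:RR}.
\end{proof}

\section{The extension of the topological series to all graphs}

\subsection{The series $\cZ_\Gamma(\bL,\bt)$}
Let $l'=\sum_va_vE_v^*$ with $\ba\in\Z^{\cV}$. For $J\subset\cV$ let $e(J)$ be the number of edges with at least one
endpoint in $J$, and put
$$
\psi_\ba(J):=\chi(l'+E)-\chi(l'+E_{\cV\setminus J})=\sum_{v\in J}(a_v+1-g_v)-e(J).
$$
If $\cL$ is $E$-generic and $c_1(\cL)=-l'$, then Lemma \ref{lem:gen} gives
\begin{equation}\label{eq:hI}
h^0(E-E_I,\cL(-E_I))=h_I(\ba):=\max_{J\cap I=\emptyset}\psi_\ba(J).
\end{equation}
By \eqref{eq:IE}, all systems of $E$-generic bundles have the same series $\cZ(\bL,\bt)$. We denote it by
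$\cZ_\Gamma(\bL,\bt)$. It depends only on the graph and the genera.

For such an $\cL$, the space $\Lambda(\cL)$ is nonempty if and only if $h_{\{v\}}(\ba)<h_\emptyset(\ba)$ for all $v$.
This says that $l'$ belongs to
$$
\cS'_E:=\{l'\in L'\,:\,\chi(l'+E_J)>\chi(l')\ \text{ for all }\ \emptyset\ne J\subset\cV\}\subset\cS'.
$$
Note that $\cS'_E+\cS'\subset\cS'_E$ by \eqref{eq:RR}. The constant term of $\cZ_\Gamma$ is $1$ if $b_1(M)=0$, and $0$ otherwise.

\begin{remark}
The passage to generic bundles cannot be avoided. Suppose that $b_1(M)>0$ and that $[\Lambda(\cL)]$ depends
only on $c_1(\cL)$ whenever $c_1(\cL)\ne0$. The line bundles of cuts show that $E_v^*\in\cS'_E$ for all $v$.
Hence $\chi(E)=0$, and $\chi(E_J)>0$ for every proper nonempty $J$. So $E$ is a cycle of rational curves or a single elliptic curve.
\end{remark}

\subsection{The computation of $\cZ_\Gamma(\bL,\bt)$}

\begin{theorem}\label{th:formula}
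For every good resolution of every normal surface singularity,
\begin{equation}\label{eq:formula}
\cZ_\Gamma(\bL,\bt)=\sum_{(v_1,\ldots,v_n)}
\frac{\prod_{i=1}^nx_{v_i}^{\,g_{v_i}+d_i}}
{(1-\bL x_{v_1})(x_{v_1}-x_{v_2})\cdots(x_{v_{n-1}}-x_{v_n})(1-x_{v_n})}.
\end{equation}
Here the sum is over the orderings of $\cV$, and $d_i$ is the number of edges joining $v_i$ to $\{v_{i+1},\ldots,v_n\}$.
\end{theorem}

The proof uses the method of Brion's formula \cite{Brion}, which for generalized permutohedra is a sum over permutations
(see e.g.\ \cite{BKR}). We give a direct argument.

\begin{proof}
We work with formal sums of the monomials $\bL^k\bx^\ba$, $(k,\ba)\in\Z\times\Z^\cV$, with arbitrary support.
They form a module over the Laurent polynomials. For a family $\mathcal J$ of subsets of $\cV$, let $F_{\mathcal J}$ be the
sum of those $\bL^k\bx^\ba$ for which $k\ge\psi_\ba(J)$ for all $J\in\mathcal J$. By \eqref{eq:IE} and \eqref{eq:hI},
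$$\cZ_\Gamma=-\sum_{I\subset\cV}(-1)^{|I|}F_{2^{\cV\setminus I}}.$$
Put $\Delta=\prod_v(1-x_v)(1-\bL x_v)\prod_{u\ne v}(x_u-x_v)$. If $v\in I$, then multiplication by $x_v$
fixes $F_{2^{\cV\setminus I}}$. Hence $\Delta\cZ_\Gamma=-\Delta F_{2^\cV}$.

We claim that
\begin{equation}\label{eq:BG}
F_{2^\cV}=\sum_{\mathbf c}(-1)^{n-r}F_{\mathbf c},
\end{equation}
where $\mathbf c$ runs over the chains $\emptyset=J_0\subsetneq\cdots\subsetneq J_r=\cV$.
Fix $(k,\ba)$, write $\psi=\psi_\ba$, and let $\mathcal B=\{J:\psi(J)>k\}$.
The coefficient of $\bL^k\bx^\ba$ on the right is
$$\sum_{\mathbf c}(-1)^{n-r}\sum_{\mathbf b\subset\mathbf c\cap\mathcal B}(-1)^{|\mathbf b|}.$$
For any chain $\mathbf b$ one has $\sum_{\mathbf c\supset\mathbf b}(-1)^{n-r}=1$. Indeed, the sum is a product over the gaps of
$\mathbf b\cup\{\emptyset,\cV\}$, and the M\"obius function of a Boolean interval of rank $m$ is $(-1)^m$.
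So the coefficient equals $1-\ct(\mathcal B)$, where $\mathcal B$ stands for its order complex.
If $\mathcal B=\emptyset$ this is $1$. Otherwise let $J^*$ maximize $\psi$. Since $\psi$ is supermodular,
$$\psi(J\cap J^*)\ge\psi(J)+\psi(J^*)-\psi(J\cup J^*)\ge\psi(J).$$
Thus $J\mapsto J\cap J^*$ is an order preserving self-map of $\mathcal B$. The inclusions
$J\supset J\cap J^*\subset J^*$ show that $\mathcal B$ is contractible, so the coefficient is $0$. This proves \eqref{eq:BG}.

If $r<n$, some $J_i\setminus J_{i-1}$ contains two vertices $u\neq v$. Then multiplication by $x_u/x_v$ fixes
$F_{\mathbf c}$, so $\Delta F_{\mathbf c}=0$.
If $r=n$, then $J_i=\{v_1,\ldots,v_i\}$ for an ordering of $\cV$. The numbers $m_i=k-\psi_\ba(J_i)$, $0\le i\le n$, are
integral affine coordinates on $\Z\times\Z^\cV$: one has $k=m_0$ and $a_{v_i}=g_{v_i}+d_i-1+m_{i-1}-m_i$. Therefore
$$
F_{\mathbf c}=\prod_ix_{v_i}^{\,g_{v_i}+d_i-1}\sum_{m_0,\ldots,m_n\ge0}
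(\bL x_{v_1})^{m_0}\Big(\frac{x_{v_2}}{x_{v_1}}\Big)^{m_1}\cdots
\Big(\frac{x_{v_n}}{x_{v_{n-1}}}\Big)^{m_{n-1}}\Big(\frac1{x_{v_n}}\Big)^{m_n}.
$$
Hence $-\Delta F_{\mathbf c}$ is the polynomial obtained by multiplying the corresponding term of \eqref{eq:formula} by $\Delta$.
So \eqref{eq:formula} holds after multiplication by $\Delta$. Since $\cZ_\Gamma$ lies in the domain $\Z[\bL][[\bx]]$, we may divide.
\end{proof}

\subsection{The numerator of $\cZ_\Gamma(\bL,\bt)$}
Define $\Phi_\Gamma$ by
$$\cZ_\Gamma=\Phi_\Gamma\cdot\prod_v\frac{x_v^{g_v}}{(1-x_v)(1-\bL x_v)}.$$

\begin{corollary}\label{cor:Phi}
\begin{enumerate}
\item[(a)] $\Phi_\Gamma$ is a polynomial, and it does not depend on the genera.
\item[(b)] The substitution $x_v\mapsto(\bL x_v)^{-1}$, $v\in\cV$, multiplies $\cZ_\Gamma$ by
$\bL^{\chi(E)}\prod_vx_v^{2-2g_v-\kappa_v}$.
\item[(c)] If $\Gamma$ is the union of two subgraphs $\Gamma'$, $\Gamma''$ with a single common vertex, then
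$\Phi_\Gamma=\Phi_{\Gamma'}\Phi_{\Gamma''}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The genera cancel by \eqref{eq:formula}. The product of the power series $\Phi_\Gamma$ with the homogeneous polynomial
$\prod_{u\ne v}(x_u-x_v)$ is a polynomial, so $\Phi_\Gamma$ is one too.

(b) The substitution sends the term of an ordering to the stated multiple of the term of the reversed ordering.

(c) Let $w$ be the common vertex, and take all genera to be zero. For $I\not\ni w$ put $h=h_{I\cup w}(\ba)$, and write the maximum of
$\psi_\ba(J)$ over $w\in J\subset\cV\setminus I$ as $h+a_w+1-k$. Then $k\ge0$, the numbers $h$ and $k$ do not depend on $a_w$,
and $h_I(\ba)=h+\max(0,a_w+1-k)$. We pair $I$ with $I\cup w$ in \eqref{eq:IE} and sum over $a_w$. This gives
$$(1-x_w)(1-\bL x_w)\cZ_\Gamma=\sum_{I\not\ni w}\ \sum_{(a_v)_{v\ne w}\geq 0}(-1)^{|I|}\,\bL^hx_w^k\prod_{v\ne w}x_v^{a_v}.$$
Both $h$ and $k$ are the sums of the corresponding numbers of $\Gamma'$ and $\Gamma''$. So the right hand side is multiplicative.
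\end{proof}

\begin{example}
If two vertices $u,v$ are joined by $k$ edges, then
$$\Phi_\Gamma=\frac{x_u^k(1-x_u)(1-\bL x_v)-x_v^k(1-x_v)(1-\bL x_u)}{x_u-x_v}.$$
For $k=1$ this is $\phi_{uv}=1-x_u-x_v+\bL x_ux_v$, and (c) recovers the product formula for trees recalled in \cite{NN}.
More generally, suppose that every edge lies on at most one cycle. Then (c) and \eqref{eq:NN} give
$$\Phi_\Gamma=\prod_{(u,v)\ \text{on no cycle}}\phi_{uv}\cdot\prod_{\text{cycles }\gamma}
\frac{\prod_{(u,v)\in\gamma}\phi_{uv}-\prod_{v\in\gamma}(1-x_v)(1-\bL x_v)}{\bL-1}.$$
\end{example}

\section{The comparison of the two series}

\subsection{The series of arbitrary line bundles}

\begin{theorem}\label{th:DB}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\cP(\bL,\bt)=\cZ(\bL,\bt)$ for every system;
\item[(ii)] $\cP(\bt)=\cZ(\bt)$ for every system;
\item[(iii)] $(X,o)$ is Du Bois.
\end{enumerate}
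\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Let $\cL\in W$ be nontrivial. Then $\Lambda(\cL)$ is a point. But $\Lan(\cL)=\emptyset$, since an extension of a
nonzero constant section would trivialize $\cL$. So (ii) implies (iii).

Let $W=0$ and $\delta\in\Lambda(\cL)$. Lifting the local equations of $\delta$, we obtain a divisor $D$ on $\tX$ with $D|_E=\delta$.
By \eqref{eq:W} we have $\cO_{\tX}(D)\simeq\cL$, so $\delta\in\Lan(\cL)$.
\end{proof}

\subsection{The series of generic line bundles}
We need the minimal elements of $\cS'_E$. They are a form of the break divisors of \cite{ABKS}.

\begin{lemma}\label{lem:break}
Every $l'\in\cS'_E$ lies in $l'_0+\cS'$ for some $l_0'\in\cS'_E$ with $\chi(l'_0+E)=\chi(l_0')+1$.
\end{lemma}

\begin{proof}
Subtract elements $E_v^*$ from $l'$ as long as the result stays in $\cS_E'$, and call the outcome $l_0'$.
The function $f(J)=\chi(l_0'+E_J)-\chi(l_0')$ is submodular, and it is positive for $J\ne\emptyset$. Call $J$ tight if $f(J)=1$.
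By minimality and \eqref{eq:RR}, every vertex lies in a tight set. If two tight sets intersect, their union is tight by submodularity.
If they are disjoint and joined by an edge, then $f(J\cup J')=2-(E_J,E_{J'})\le1$, so again the union is tight.
Since $\Gamma$ is connected, $\cV$ is tight.
\end{proof}

\begin{theorem}\label{th:gen}
For a system of generic line bundles the following are equivalent:
\begin{enumerate}
\item[(i)] $\cP(\bL,\bt)=\cZ_\Gamma(\bL,\bt)$;
\item[(ii)] $\cP(\bt)=\cZ_\Gamma(1,\bt)$;
\item[(iii)] $\chi(l'+l)>\chi(l')$ for all $l'\in\cS'_E$ and all $l\in L_{>0}$.
\end{enumerate}
These conditions hold if $Z_{min}=E$.
\end{theorem}

By \eqref{eq:RR} it suffices to test (iii) on the finitely many classes $l_0'$ of Lemma \ref{lem:break}.
For a tree of rational curves the only such class is $0$, and (iii) is Artin's criterion \cite{Artin}.

\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $\cL=\cL_{l'_0}$ with $l_0'$ as in the lemma. By \eqref{eq:hI}, $\Lambda(\cL)$ is a point.
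So $\Lan(\cL)\ne\emptyset$, and $\cL$ has a section which is nonzero on each $E_v$. For every $l>0$, Lemma \ref{lem:gen}(a) gives
$\chi(l_0'+l)-\chi(l_0')=h^0(l,\cL)>0$. This is (iii).

Assume (iii). If $l'\notin\cS'_E$, then $\Lambda(\cL_{l'})$ is empty. If $l'\in\cS'_E$, choose $l_0'$ as in the lemma. For $l\ge0$ we get
$$\chi(l'+E+l)-\chi(l'+E)\ge\chi(l_0'+E+l)-\chi(l_0'+E)=\chi(l_0'+E+l)-\chi(l_0')-1\ge0.$$
By Lemma \ref{lem:gen}(b), $h^1(Z,\cL_{l'}(-E))=0$ for all $Z$. The theorem on formal functions gives $H^1(\tX,\cL_{l'}(-E))=0$.
So all sections on $E$ extend, and (i) holds.

Finally let $Z_{min}=E$. Write $l=\sum_iE_{J_i}$ with nonempty sets $J_1\supset J_2\supset\cdots$.
For $v\in J_i$ one has $(E_{J_i},E_v)\le(E,E_v)\le0$. Hence, for $l'\in\cS_E'$,
\[\chi(l'+l)-\chi(l')=\sum_i\big(\chi(l'+E_{J_i})-\chi(l')\big)-\sum_{i<j}(E_{J_i},E_{J_j})>0.\qedhere\]
\end{proof}

\subsection{The series of natural line bundles}
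By a \emph{point divisor} we mean a nonzero effective Cartier divisor $\delta$ of $E$ supported at one point.
Write $h^0(\delta)=h^0(E,\cO_E(\delta))$.

\begin{definition}
The resolution $\tX$ satisfies the \emph{end curve condition} if
\begin{enumerate}
\item[(E1)] whenever $g_v=0$ and $\kappa_v=1$, some point of $E_v^\circ$ is liftable;
\item[(E2)] every point divisor with $h^0(\delta)=1$ is liftable.
\end{enumerate}
\end{definition}

By Riemann--Roch, (E2) involves only divisors of degree at most $h^1(\cO_E)$. For a rational homology sphere link it is empty,
and (E1) is the condition of Neumann and Wahl.

\begin{theorem}\label{th:nat}
Let $\tX$ be a good resolution of any normal surface singularity.
\begin{enumerate}
\item[(a)] $\cP(\bt)=\cZ(\bt)$ for every system of natural line bundles if and only if $\tX$ satisfies the end curve condition.
\item[(b)] $\cP(\bL,\bt)=\cZ(\bL,\bt)$ for every such system if and only if every point divisor with $h^0(\delta)\le2$ is liftable.
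\end{enumerate}
\end{theorem}

The conditions are necessary. In (b) this follows from \ref{ss:series}. For (a), let $\cL$ be the natural extension of $\cO_E(\delta)$.
If $h^0(\delta)=1$, then $\Lambda(\cL)=\{\delta\}$. If $\delta$ is a point of $E_v^\circ$ with $v$ as in (E1), then
$\Lambda(\cL)=E_v^\circ\simeq\C$. In both cases $\ct(\Lan(\cL))=1$, so $\Lan(\cL)\ne\emptyset$.

To prove sufficiency, delete the separating edges of $\Gamma$. The vertex sets of the remaining connected components will be called
\emph{blocks}. Together with the separating edges they form a tree. A block is \emph{trivial} if it is a single vertex of genus zero.
A block $B$ is \emph{full} if every effective Cartier divisor supported in $E_B^\circ$ is liftable.

\begin{lemma}\label{lem:full}
If {\rm (E2)} holds, then every nontrivial block is full. If all point divisors with $h^0\le2$ are liftable, then
all effective Cartier divisors of $E$ are liftable.
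\end{lemma}

\begin{proof}
We prove both statements by induction on the degree of the divisor $\delta$. Being supported in $E_B^\circ$ means having degree zero outside $B$,
so this property is preserved by linear equivalence. Since sums of liftable divisors are liftable,
we may assume that $\delta$ is supported at one point $p$.

If $\deg\delta=1$, then $p$ is a smooth point of $E$, lying on some $E_v$, and $h^0(\delta)\le2$. If $h^0(\delta)=2$, then some rational function on $E$
maps $E_v$ isomorphically to $\bP^1$ and is constant on the other components. Then $g_v=0$ and $v$ lies on no cycle,
so $\{v\}$ is a trivial block. This settles degree one in both statements.

Let $\deg\delta\ge2$, and suppose that the hypothesis does not already apply to $\delta$. Then $h^0(\delta)$ is larger than the number of connected
components of $E\setminus p$. (In the first statement $E\setminus p$ is connected.) Let $s$ be the section with divisor $\delta$.
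There is a section $s'$ such that $s'/s$ is nonconstant on some component of $E$.
For generic $c\in\C$, the section $s'-cs$ is regular and vanishes at a smooth point of $E$. Its divisor is therefore a sum of two effective
Cartier divisors of smaller degree, and so it is liftable. Using two values of $c$, we see that $s$ extends to the natural line bundle.
\end{proof}

The second statement of the lemma proves Theorem \ref{th:nat}(b). The next two subsections complete the proof of (a).

\subsection{Monomial divisors}\label{ss:mon}
The method of this subsection originates in the theory of splice quotients. There, natural line bundles
restrict to natural line bundles on subgraphs \cite{Ok,NCL}, and Braun \cite{Braun} proved that monomials in the end curve sections
generate the divisorial filtration. We adapt these ideas to the tree of blocks.

For a connected set $U\subset\cV$ let $\tX_U$ be the germ of $\tX$ along $E_U$. It resolves a normal singularity, so it has
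its own natural line bundles.

\begin{lemma}\label{lem:res}
Let $U'\subset U$ be connected sets such that exactly one edge joins $U'$ to $U\setminus U'$.
Assume that $\tX_U$ has a natural cut $C$ disjoint from $E_{U'}$. Then the cut $C'=E_{U\setminus U'}\cap\tX_{U'}$ is natural on $\tX_{U'}$,
and the natural line bundles of $\tX_U$ restrict to natural line bundles of $\tX_{U'}$.
\end{lemma}

\begin{proof}
Write $\cO(NC)\simeq\cO(-l)\otimes F_\rho$ on $\tX_U$. The cycle $l$ is $N$ times a dual base element of $\tX_U$, so all its coefficients are positive.
Restricting to $\tX_{U'}$ we get $\cO(mC')\simeq\cO(-l|_{U'})\otimes F_\rho$ with $m>0$. The restriction of $\rho$ is admissible, so $C'$ is natural.
It follows that every $\cO(E_w)$, $w\in U$, restricts to a natural bundle. This implies the last claim.
\end{proof}

From now on assume the end curve condition. If $E\simeq\bP^1$, then Theorem \ref{th:DB} applies, so we exclude this case.
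Every leaf of the tree of blocks is either nontrivial or a vertex as in (E1). So it contains a liftable smooth point of $E$.
The same holds if there is only one block. Choose such a point $p_0$ and a natural cut $C_0$ through it,
and take the block of $p_0$ as the root of the tree.

To each block $B$ we attach the following data. The set $U$ is the union of $B$ and its descendants, and $Y=\tX_U$.
The cut $C$ of $Y$ is $E_{\cV\setminus U}\cap Y$, or $C_0$ if $B$ is the root. It meets $E_B$ at a point $p\in E_v$.
The children $B_1,\ldots,B_k$ of $B$ have their own data $U_i,Y_i,C_i,p_i,v_i$. Thus $C_i$ is the germ of $E_B$ at $p_i$.
Apply Lemma \ref{lem:res} repeatedly, starting from the root. We find that $C$ is natural on $Y$, and that natural bundles stay
natural when restricted from $\tX$ to $Y$, or from $Y$ to $Y_i$.

Choose coordinates at $p$ with $E_v=\{x=0\}$ and $C=\{y=0\}$. For a nonzero section $s$ of a line bundle on $Y$, let $\nu(s)$ be the
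lexicographically least pair $(m,j)$ such that $x^my^j$ occurs in the expansion of $s$ at $p$.

\begin{definition}
A \emph{monomial divisor of exponent $(m,j)$} on $Y$ is a divisor $D+jC$, where $j\ge 0$ and $D$ is an effective natural divisor
\emph{of $\tX$} such that ${\rm supp}(D)\cap E\subset E_U$ and $D=mE_v$ near $p$.
It is a monomial divisor of $\cL\in\Pic(Y)$ if $\cO_Y(D+jC)\simeq\cL$.
\end{definition}

\begin{lemma}\label{lem:glue}
Let $\cL$ be natural on $Y$. Assume that $\cL|_{E_B}\simeq\cO_{E_B}(\delta+jp+\sum_im_ip_i)$, where $j\geq 0$ and $\delta$ is liftable and supported in
$E_B^\circ\setminus p$. Assume also that each $\cL|_{Y_i}$ has a monomial divisor $D_i$ of exponent $(m_i,0)$.
Let $\widetilde\delta$ be a natural lift of $\delta$. Then $\widetilde\delta+\sum_iD_i+jC$ is a monomial divisor of $\cL$ of exponent $(0,j)$.
\end{lemma}

\begin{proof}
It is a monomial divisor of that exponent. Its line bundle is natural on $Y$ and agrees with $\cL$ on $E_B$ and on each $E_{U_i}$.
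The nodes $p_i$ are separating, so the two bundles agree on $E_U$. Now use Lemma \ref{lem:nat} on $Y$.
\end{proof}

\begin{proposition}\label{prop:mon}
Let $B$ be a block, $\cL$ a natural line bundle on $Y$, and $0\neq s\in H^0(Y,\cL)$.
\begin{enumerate}
\item[(a)] If $B$ is nontrivial or $k\ge2$, then $B$ is full.
\item[(b)] $\cL$ has a monomial divisor of exponent $\nu(s)$.
\item[(c)] If $s|_C$ has finite order $m$ at $p$, then $\cL$ has a monomial divisor of exponent $(m,0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction from the leaves, so the statements are known for the children of $B$.

(a) By Lemma \ref{lem:full} we may assume that $B=\{v\}$ is trivial and $k\ge2$. A leaf block in $U_2$ provides a natural cut of $Y$
disjoint from $E_{U\setminus U_2}$. Put $Y'=\tX_{U\setminus U_2}$ and $C'=E_{U_2}\cap Y'$. By Lemma \ref{lem:res}, both $C$ and $C'$ are natural on $Y'$.
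They meet $E_v\simeq\bP^1$, and all the nodes on $E_v$ are separating. So their line bundles agree on $E_{U\setminus U_2}$, and hence on $Y'$.
Let $f$ be a meromorphic function on $Y'$ with divisor $C-C'$. It has degree one on $E_v$. Thus $f-f(p_1)$ is holomorphic on $Y_1$ and has
order one on $C_1$.

By (c) for $B_1$, the trivial bundle of $Y_1$ has a monomial divisor $D_1$ of exponent $(1,0)$. Symmetrically we get $D_2$ on $Y_2$.
The natural bundles $\cO_{\tX}(D_1)$ and $\cO_{\tX}(D_2)$ have degree one on $E_v$ and are trivial on $E-E_v$.
So they are isomorphic. The sections with divisors $D_1$, $D_2$ vanish on $E_v$ at $p_1$, $p_2$ respectively, so they span $H^0(E_v,\cO(1))$.
For $q\in E_v^\circ$ take a nonzero linear combination which vanishes at $q$. It is a nonzero constant on each connected component of $E-E_v$.
Therefore it lifts $q$, and $B$ is full.

(b) We may subtract from $\cL$ the part of ${\rm div}(s)$ supported on $E_U$, and add it back at the end.
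So assume that $s|_{E_U}$ is regular and $\nu(s)=(0,j)$.

Suppose that $B$ is full. Write the divisor of $s|_{E_B}$ as $\delta+jp+\sum_im_ip_i$, with $\delta$ supported in $E_B^\circ\setminus p$.
Part (c) for the children, applied to $s|_{Y_i}$, provides the divisors $D_i$ needed in Lemma \ref{lem:glue}.

Otherwise $B=\{v\}$ is trivial and $k\le1$. Put $d=\deg\cL|_{E_v}$. If $k=0$, then (E1) gives a liftable point $q\in E_v^\circ$,
and we apply Lemma \ref{lem:glue} with $\delta=(d-j)q$.

If $k=1$, identify $H^0(E_v,\cL)$ with the polynomials of degree at most $d$ in a coordinate $z$ with $z(p_1)=0$ and $z(p)=\infty$.
Let $R$ be the image of $H^0(Y,\cL)$. Let $S$ be the set of those $m\le d$ for which $\cL|_{Y_1}$ has a monomial divisor of exponent $(m,0)$.
By Lemma \ref{lem:glue}, $z^m\in R$ for all $m\in S$. By (c) for $B_1$, the lowest exponent of any nonzero element of $R$ lies in $S$.
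Hence $R$ is spanned by $\{z^m\}_{m\in S}$. The polynomial $s|_{E_v}$ has degree $d-j$, so $d-j\in S$.
Now apply Lemma \ref{lem:glue} with $\delta=0$.

(c) Let $\nu(s)=(m',j)$, so that $m'\le m$. If $j=0$, then $m'=m$ and (b) applies. If $j>0$, then (b) gives a section of $\cL$
which near $p$ is a unit times $x^{m'}y^j$. Subtracting a suitable multiple of it from $s$ increases $\nu(s)$ and does not change $s|_C$.
Only finitely many pairs $(m',j)$ can occur, since $m'\le m$ and $j\le\deg\cL(-m'E_v)|_{E_v}$. So eventually $j=0$.
\end{proof}

\subsection{The computation of $\cP(\bt)$}
For a block $B$ let $\Lambda_B(\cL)$ be the space of those effective Cartier divisors of $E_B$ which have line bundle $\cL|_{E_B}$ and are supported
in $E_B^\circ$. The next statement finishes the proof of Theorem \ref{th:nat}(a).

\begin{proposition}\label{prop:prod}
Under the end curve condition, every natural $\cL\in\Pic(\tX)$ satisfies
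$$\ct(\Lan(\cL))=\prod_B\ct(\Lambda_B(\cL))=\ct(\Lambda(\cL)).$$
\end{proposition}

\begin{proof}
We begin with the second equality. Order the separating nodes of $E$. Consider the divisors in $\Lambda(\cL)$ which contain a given separating node
and none of the earlier ones. Rescaling the section on one side of this node defines a free $\C^*$-action on this set, so its Euler characteristic is zero.
The divisors which avoid all separating nodes form $\prod_B\Lambda_B(\cL)$.

For the first equality fix a block $B$, with the notations of \ref{ss:mon}. For $I\subset U$ let $S(I)$ be the set of finite orders
${\rm ord}_p(s|_C)$, where $s\in H^0(Y,\cL)$ vanishes along $E_I$. Proposition \ref{prop:mon}(c), applied to $\cL(-E_I)$, shows that
\begin{equation}\label{eq:S}
m\in S(I)\iff\cL|_Y\text{ has a monomial divisor }D\ge E_I\text{ of exponent }(m,0).
\end{equation}
If $m>0$, such a divisor contains $E_v$. So for $m>0$ the conditions $m\in S(I)$ and $m\in S(I\cup v)$ are equivalent. Hence
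\begin{equation}\label{eq:cancel}
\sum_{I\subset U}(-1)^{|I|}\,\mathbf 1_{S(I)}(m)=0\qquad\text{for }m>0.
\end{equation}
Let $\mathfrak q_B(\cL)$ be the value of the same sum at $m=0$.

Trivialize $\cL$ at $p$. Let $\Omega$ be the variety of regular sections $r$ of $\cL|_{E_B}$ with $r(p)=1$.
Let $e_B(\cL)$ be the Euler characteristic of the subset of $\Omega$ where all $r(p_i)$ are nonzero. We claim that
\begin{equation}\label{eq:rec}
\mathfrak q_B(\cL)=e_B(\cL)\cdot\prod_{i=1}^k\mathfrak q_{B_i}(\cL).
\end{equation}
Write $S_i$ for the sets $S$ of the child $B_i$. For $I'=I_1\cup\cdots\cup I_k$ with $I_i\subset U_i$, let $R(I')\subset H^0(E_B,\cL)$ be the image of the
sections on $Y$ which vanish along $E_{I'}$. For $J\subset B$, the set $\{r\in R(I'):r(p)=1,\ r|_{E_J}=0\}$ is an affine space if
$0\in S(I'\cup J)$, and is empty otherwise. Inclusion--exclusion over $J$ gives
\begin{equation}\label{eq:qB}
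\mathfrak q_B(\cL)=\sum_{I'}(-1)^{|I'|}\,\ct(\Omega\cap R(I')).
\end{equation}

Suppose that $B$ is full. By \eqref{eq:S} and Lemma \ref{lem:glue}, an element $r\in\Omega$ lies in $R(I')$ if and only if
${\rm ord}_{p_i}r\in S_i(I_i)$ for all $i$. Stratify $\Omega$ by these orders. By \eqref{eq:cancel} for the children, only the stratum where
all the orders are zero contributes to \eqref{eq:qB}. This gives \eqref{eq:rec}.

Otherwise $B=\{v\}$ is trivial and $k\le1$. Put $d=\deg\cL|_{E_v}$. If $d<0$, both sides of \eqref{eq:rec} vanish, so let $d\ge0$.
If $k=0$, then $\mathfrak q_B(\cL)=1$ by (E1) and Lemma \ref{lem:glue}, and $e_B(\cL)=\ct(\C^d)=1$.
If $k=1$, the proof of Proposition \ref{prop:mon}(b), combined with \eqref{eq:S}, shows that $R(I_1)$ is spanned by the $z^m$ with
$m\in S_1(I_1)$ and $m\le d$. It contains a section which is nonzero at $p$ exactly when $d\in S_1(I_1)$.
So $\ct(\Omega\cap R(I_1))=\mathbf 1_{S_1(I_1)}(d)$. By \eqref{eq:cancel}, $\mathfrak q_B(\cL)$ equals $\mathfrak q_{B_1}(\cL)$ for $d=0$
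and vanishes for $d>0$. Likewise $e_B(\cL)=\ct({\rm Sym}^d\,\C^*)$ equals $1$ for $d=0$ and vanishes for $d>0$. This proves \eqref{eq:rec}.

Let $B_0$ be the root. Then \eqref{eq:rec} gives $\mathfrak q_{B_0}=\prod_Be_B$ for all natural bundles on $\tX$.
Stratify $\Lan(\cL)$ by the multiplicity $j$ at $p_0$. By inclusion--exclusion, the $j$-th stratum has Euler characteristic $\sum(-1)^{|I|}$,
where the sum is over those $I\subset\cV$ for which some section $s$ of $\cL$ vanishes along $E_I$ and has $\nu(s)=(0,j)$.
By Proposition \ref{prop:mon}(b) for $\cL(-E_I)$, such an $s$ can be chosen to vanish to order $j$ along $C_0$.
So this sum is $\mathfrak q_{B_0}(\cL(-jC_0))$. Therefore
$$\ct(\Lan(\cL))=\sum_{j\ge0}e_{B_0}(\cL(-jC_0))\prod_{B\ne B_0}e_B(\cL).$$
Finally, $e_B(\cL)=\ct(\Lambda_B(\cL))$ for $B\ne B_0$, and $\sum_je_{B_0}(\cL(-jC_0))=\ct(\Lambda_{B_0}(\cL))$.
\end{proof}

\begin{example}
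For a tree of rational curves every block is trivial, and $\Lambda_{\{v\}}(\cL)={\rm Sym}^{a_v}E_v^\circ$.
Proposition \ref{prop:prod} then becomes N\'emethi's formula $\cP(\bt)=\prod_v(1-x_v)^{\kappa_v-2}$ \cite{NCL}.
\end{example}

\begin{example}
The star-shaped resolution of a weighted homogeneous singularity satisfies the end curve condition, whatever the genus of the central curve $E_0$.
Indeed, let $r:\tX\to E_0$ be the orbit map. We compute in the quotient of $\Pic(\tX)$ by the natural bundles, which is the vector space $W$.
Bundles of degree zero on $E_0$ are unitary flat, so all fibers of $r$ have the same class $w$. Hence the class of each noncompact orbit closure is a positive
rational multiple of $w$. The divisor of a nonconstant homogeneous function shows that $w=0$.
So all these orbit closures are natural. This gives (E1). It also gives (E2), since a point divisor with $h^0=1$ is supported in $E_0^\circ$.

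The motivic identity can fail here. For $x^2+y^3+z^7$ and $\cL=\cO_{\tX}(-Z_{min})$, only a line in the two-dimensional space $H^0(E,\cL)$ extends \cite{NN}.
\end{example}

\subsection{The series of the local ring and of its coverings}
The bundles of a covering system need not be generic. We move them by the following regluing.
Take coordinates $(x,y)$, $|y|<3$, around a smooth point of $E$ on $E_v$, with $E=\{x=0\}$.
Let $\varphi(y)$ be a rational function whose finite zeros and poles lie in $|y|<1$. Remove the part $|y|\le1$ from $\tX$, and
glue in a chart $(x',y)$, $|y|<2$, by $x'=\varphi(y)x$. We obtain a surface germ along the same curve $E$.
In it $\cO_E(E_v)$ is twisted by the divisor of $\varphi$ in the disc, and the bundles $\cO_E(E_w)$, $w\ne v$, are unchanged.
We may do this at several points. If the total twist has degree zero on each component, the result is a resolution with the same graph.

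\begin{corollary}\label{cor:ring}
Assume that $(X,o)$ is Du Bois, or that $Z_{min}=E$. Then $\tX=\tX_0$ belongs to a family $\{\tX_\tau\}$ over a polydisc, with fixed $E$ and $\Gamma$,
which has the following property. For $\tau$ outside countably many proper analytic subsets, every covering system of $\tX_\tau$ satisfies
$$\cP(\bL,\bt)=\varepsilon+\cZ_\Gamma(\bL,\bt),$$
where $\varepsilon=1$ if $b_1(M)>0$ and $\varepsilon=0$ otherwise.
\end{corollary}

\begin{proof}
Choose distinct smooth points $q_j\in E_{v(j)}$ of $E$ such that no nonzero section of $\omega_E$ vanishes at all of them.
Reglue at $q_j$ with $\varphi=(y-\tau_j)/y$, and let $q_j(\tau)$ be the point $y=\tau_j$.
For $l=\sum_vl_vE_v$ this twists $\cO_E(l)$ by $\sum_jl_{v(j)}(q_j(\tau)-q_j)$.
If all $l_v$ are nonzero, the resulting map to $\Pic^0(E)$ is a submersion at $\tau=0$. Indeed, up to nonzero factors, its codifferential is the evaluation
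of $H^0(\omega_E)$ at the points $q_j$.

Fix $l'\in\cS'\setminus\{0\}$ and $N>0$ with $Nl'\in L$. The $N$-th powers of the bundles of class $-l'$ on $E$ which are not $E$-generic form a proper
Zariski closed set. So $\cO_E(-Nl')$ avoids this set for $\tau$ outside a proper analytic subset.
Remove these subsets for all $l'$ and $N$. Then in every covering system all $\cL_{l'}$ with $l'\ne0$ are $E$-generic. Hence $\cZ=\varepsilon+\cZ_\Gamma$.

It remains to see that $\cP=\cZ$. By Grauert--Riemenschneider vanishing, $p_g=h^1(\cO_Z)$ for a cycle $Z$ which depends only on $\Gamma$.
So by semicontinuity the Du Bois property persists for small $\tau$, and in this case Theorem \ref{th:DB} applies.
Now let $Z_{min}=E$. Both constant terms are $1$, so only $l'\in\cS'_E$ has to be considered. For $k\ge1$ we have $l'+kE\in\cS_E'$, and
$\cL_{l'}(-kE)$ is $E$-generic. By Lemma \ref{lem:gen}(b), $h^1(E,\cL_{l'}(-kE))=0$. Hence $H^1(\tX_\tau,\cL_{l'}(-E))=0$, and all sections on $E$ extend.
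\end{proof}

\begin{example}
Theorem \ref{th:nat}(b) goes beyond the Du Bois case also in the presence of cycles. Take any graph with $2g_v-2+\kappa_v>0$ and
$E_v^2=2-2g_v-2\kappa_v$ for all $v$. It is negative definite, and $\cO_E(-E)$ has the multidegree of the ample bundle $\omega_E$.
Every line bundle on $E$ comes from a divisor supported at smooth points. So by regluing with powers of $y$ we can arrange that
$\cO_E(-E)\simeq\omega_E$. Then $W$ surjects onto $H^1(\omega_E)\ne0$, and the singularity is not Du Bois.
On the other hand, let $\delta\ne0$ be an effective Cartier divisor. Serre duality gives $H^1(E,\omega_E^k(\delta))=0$ for all $k\ge1$.
So $H^1(\tX,\cL(-E))=0$ for the natural extension $\cL$ of $\cO_E(\delta)$, and $\delta$ is liftable.
Thus $\cP(\bL,\bt)=\cZ(\bL,\bt)$ for every system of natural line bundles.
\end{example}

\end{document}
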